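# Exciton size, localization, and lineshape in the Davydov model: an exact solution at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal motion of the lattice competes with self-trapping in setting the size of a molecular exciton. We treat this competition exactly in the equilibrium state of the continuum Davydov model with a classical lattice. For any number $N$ of excitons in a slowly varying trap, at any temperature, we obtain the equation of state $pL=Nk_BT\,\bar\ell/\lambda$, with an explicit error bound. Here $\bar\ell$ is the mean size of the occupied states and $\lambda$ is the width of the zero-temperature soliton. For one exciton on a long chain, $\bar\ell=\lambda$ at every temperature. We give the inverse participation ratio, coherence length and energy linewidth as explicit integrals of Airy functions. They depend on temperature through the reduced variable identified numerically by Bittner, Silva, Shah and Li, but there is no critical temperature. The participation ratio and the coherence length both decrease strictly on heating, and an exact identity determines the former from the distribution of exciton energies.

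## I. Introduction

The spatial extent of an exciton in a molecular aggregate, polymer or peptide governs its radiative rate and the width of its spectral line. The lattice affects this extent in two ways. It deforms around the exciton and traps it, and its thermal motion supplies a disordered energy landscape. Measurements on J-aggregates indicate that the coherence length shrinks on heating [1]. Both effects come from the same coupling, so they should be treated together.

Bittner, Silva, Shah and Li [2] studied this question in the Davydov model [3], with hopping integral $J$ and nonlinear coupling $g$. They thermally populated the numerically computed linear modes of the zero-temperature soliton. The resulting inverse participation ratio (IPR) and linewidth collapse onto functions of $T/T^*$, where $k_BT^*=g^2/J$. Their IPR falls with temperature, and they interpret $T^*$ as a critical temperature above which their ansatz fails.

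In this paper we calculate the equilibrium averages without expanding about a soliton. We first show that the mean exciton size is fixed by the pressure of the exciton gas at every temperature and density [Eqs. (10) and (11)]. For a single exciton the size then equals the soliton width at all temperatures [Eq. (18)]. We go on to obtain the IPR, coherence length and linewidth [Eqs. (19), (21) and (23)], prove that the first two are monotonic, and relate the IPR to the lineshape [Eq. (24)].

## II. Theoretical model

In the continuum Davydov model, a displacement field $u(x)$ with spring constant $k$ and coupling $\chi$ produces the site energy $V=2\chi\,\partial_xu$. The exciton Hamiltonian and the elastic energy are

$$
H=-J\partial_x^2+U(x)+V(x),\qquad E_{\rm latt}=\frac1{2g}\int V^2dx,\qquad g=\frac{4\chi^2}{k}. \tag{1}
$$

We take $J>0$ and allow a Lipschitz trapping potential $U$. Wavefunctions vanish at $x=\pm R$. For one exciton on an infinite chain with $U=0$, the total energy is minimized by the soliton

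$$
\psi_0=\frac{1}{\sqrt{2\lambda}\,\cosh(x/\lambda)},\qquad \lambda=\frac{4J}{g},\qquad I_0=\int\psi_0^4\,dx=\frac1{3\lambda}. \tag{2}
$$

We set $J=k_B=1$ and $\beta=1/T$, and restore units in the principal results.

### A. Self-trapped excitons in a thermal lattice

As in Ref. [2], the lattice is classical. Its Boltzmann factor makes $V$ a Gaussian white noise, whose average we denote by $\mathbb E$:

$$
\mathbb E\,V(x)V(x')=D\,\delta(x-x'),\qquad D=gT,\qquad \frac4D=\frac\lambda T. \tag{3}
$$

Let $E_j$ and $\psi_j$ be the eigenvalues and real normalized eigenfunctions of $H$. The equilibrium state of $N$ excitons and the lattice is

$$
\langle A\rangle=\frac1Z\,\mathbb E\sum_{\{n_j\}}e^{-\beta\sum_jn_jE_j}A,\qquad \sum_jn_j=N. \tag{4}
$$

Hard-core excitons map to fermions [4] and have $n_j\in\{0,1\}$. Bose occupations are equally allowed below. For $N=1$ this is the usual quantum–classical Gibbs state [5]. Self-trapping is fully included, because the exciton's Boltzmann factor reweights $V$.

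We measure the size of a state by the mean distance between two points drawn from its density. With $\eta_j(x)=\int_{-R}^x\psi_j^2$,

$$
\ell_j=\iint|x-x'|\,\psi_j^2(x)\psi_j^2(x')\,dx\,dx'=2\int\eta_j(1-\eta_j)\,dx,\qquad \bar\ell=\frac1N\Big\langle\sum_jn_j\ell_j\Big\rangle. \tag{5}
$$

The soliton has $\ell=\lambda$.

### B. Exciton size at finite temperature and density

We use a lattice deformation that moves one state without changing any energy level. It generates an isospectral flow of inverse spectral theory [6]. Fix $j$, drop this index, and for smooth $V$ let $\partial_v$ denote the derivative along

$$
v=-2(\psi^2)'.
$$

For $i\ne j$, the Wronskian $W=\psi_i\psi'-\psi_i'\psi$ satisfies $W'=(E_i-E)\psi_i\psi$ and vanishes at both ends. Hence

$$
\partial_vE_i=\int v\psi_i^2=-2\int\psi_i\psi\,W=-\frac{W^2\big|_{-R}^{R}}{E_i-E}=0.
$$

Also $\partial_vE=-\psi^4\big|_{-R}^R=0$. Next, $(H-E)(\tfrac12-\eta)\psi=4\psi^2\psi'=-v\psi$, and $(\tfrac12-\eta)\psi$ is orthogonal to $\psi$. It therefore equals $\partial_v\psi$, which gives $\partial_v\eta=\eta(1-\eta)$. The centroid $X=\int x\psi^2=R-\int\eta$ thus moves at the rate

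$$
\partial_vX=-\ell/2. \tag{6}
$$

Substituting $V\psi=\psi''+(E-U)\psi$ gives

$$
\int Vv\,dx=-2f,\qquad f=\int U'\psi^2dx+q^+-q^-,\qquad q^\pm=\psi'(\pm R)^2. \tag{7}
$$

Here $f$ is the net force that the state exerts on its container.

The field $v$ is an antisymmetric operator, $-2\partial_x$, applied to the gradient $\delta E/\delta V=\psi^2$. It is therefore divergence-free, and Gaussian integration by parts reads $\mathbb E\,\partial_v\Phi=D^{-1}\mathbb E[\Phi\int Vv]$. Take $\Phi=GX_j$, where $G$ depends only on the eigenvalues. Since $\partial_vG=0$,

$$
\mathbb E[G\,\ell_j]=\frac\lambda T\,\mathbb E[G\,X_jf_j]. \tag{8}
$$

Appendix A justifies this for white noise. The statistical weight of level $j$ in Eq. (4) is such a function $G$.

Let $L$ be the length scale of the container. The pressure $p$ is defined by the dilation $U(x)\to U(x/\alpha)$, $R\to\alpha R$. By the Hellmann–Feynman theorem,

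$$
pL\equiv T\,\partial_\alpha\ln Z\big|_{\alpha=1}=\Big\langle\sum_jn_j\int xU'\psi_j^2\Big\rangle+\Delta_R,\qquad
\Delta_R=R\Big\langle\sum_jn_j(q_j^++q_j^-)\Big\rangle.
$$

Summing Eq. (8) over levels and subtracting gives the exact relation

$$
pL-NT\frac{\bar\ell}{\lambda}=\Big\langle\sum_jn_j\big\{\Gamma_j+(R-X_j)q_j^++(R+X_j)q_j^-\big\}\Big\rangle, \tag{9}
$$

where

$$
\Gamma_j=\tfrac12\iint(x-x')\{U'(x)-U'(x')\}\,\psi_j^2(x)\psi_j^2(x')\,dx\,dx'.
$$

Now let $U$ be convex with $|U'|\le F$. Then $0\le\Gamma_j\le F\ell_j$, and for every $N$, $T$, $g$ and $R$,

$$
\boxed{\,0\le pL-Nk_BT\,\frac{\bar\ell}{\lambda}\le FN\bar\ell+2\Delta_R.\,} \tag{10}
$$

If $U\to\infty$ in both directions, $Z$ increases to a finite limit as $R\to\infty$ (Appendix B). The wall term $\Delta_R=TR\,\partial_R\ln Z$ therefore tends to zero along a sequence of $R$. With the walls removed in this way,

$$
pL=Nk_BT\,\frac{\bar\ell}{\lambda}\,(1+\delta),\qquad 0\le\delta\le\frac{\lambda F}{k_BT}. \tag{11}
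$$

For a trap $U=U_0(x/L)$, the error $\delta$ is $O(1/L)$ uniformly in $N$. The mean exciton size in units of $\lambda$ is thus the compressibility factor of the exciton gas.

As a check, consider degenerate hard-core excitons at weak coupling, for which $pL\simeq\frac23NE_F$. Equation (11) gives $\bar\ell\simeq8JE_F/3D$. This is the average over the Fermi sea of the weak-disorder localization length $8JE/D$ [7].

### C. A single exciton on a long chain

From here on $N=1$, $U=0$ and $L=2R\to\infty$. The limits are justified in Appendices B and C.

At fixed $E$, let $\varphi$ solve $H\varphi=E\varphi$ and vanish at the left end. Put $z=\varphi'/\varphi$ and $w=\varphi^2/\int_{-R}^x\varphi^2$, so that $\partial_Ez=-1/w$. Far from the end, this pair has the stationary density found by Fyodorov [8],

$$
\rho(z,w)=\frac{2\mathcal N}{D}\exp\Big\{-\frac2D\Big(w\big(z-\tfrac w2\big)^2+\frac{w^3}{12}+Ew\Big)\Big\}. \tag{12}
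$$

The normalization is the Frisch–Lloyd–Halperin integrated density of states [9],

$$
\mathcal N(E)^{-1}=\sqrt{2\pi/D}\int_0^\infty w^{-1/2}e^{-\frac2D(w^3/12+Ew)}\,dw. \tag{13}
$$

Label these variables $(z_-,w_-)$, and let $(z_+,w_+)$ be their independent mirror images built from the right end. Eigenvalues are the zeros of $z_-+z_+$, and at such a zero $\psi^{-2}=w_-^{-1}+w_+^{-1}$. This gives the standard matching formula [7,10]

$$
\sum_j\psi_j(x)^2\,\delta(E-E_j)=\delta(z_-+z_+). \tag{14}
$$

Draw a state from Eq. (4) and a point $x$ from its density. By Eq. (14), the variables $(E,z,w_-,w_+)$ have weight $e^{-\beta E}\rho(z,w_-)\rho(-z,w_+)$. Define

$$
s=\frac{\psi^2}{\eta(1-\eta)},\qquad \zeta=\frac{\psi'}{\psi}-\frac s2(1-2\eta).
$$

The soliton has $s=2/\lambda$ and $\zeta=0$, so $2/s$ is a local soliton width. We have $w_-=s(1-\eta)$, $w_+=s\eta$ and $dw_-dw_+=s\,ds\,d\eta$. Completing the square turns the weight into

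$$
\frac{4\mathcal N^2}{D^2}\,s\,\exp\Big\{-\beta E-\frac2D\Big(s\zeta^2+\frac{s^3}{12}+Es\Big)\Big\}\,dE\,ds\,d\zeta\,d\eta. \tag{15}
$$

Thus $\eta$ is uniform on $(0,1)$ and independent of the other variables. By Eq. (13), the total mass is $Z_1=\int\mathcal N'e^{-\beta E}dE$.

Introduce reduced variables

$$
b=\Big(\frac{T^*}{4T}\Big)^{1/3},\qquad E=Tb\,\epsilon,\qquad s=\frac{2t}{\lambda b},
$$

and the function

$$
M(\epsilon)=\int_0^\infty t^{-1/2}e^{-t^3/12-\epsilon t}dt=\pi^{3/2}\{{\rm Ai}^2(-\epsilon)+{\rm Bi}^2(-\epsilon)\},\qquad \nu=\frac1M. \tag{16}
$$

Let $\mu_i(\epsilon)$ be the moments of the probability density $\nu\,t^{-1/2}e^{-t^3/12-\epsilon t}$. Its mean is $y=\nu'/\nu$ and its variance is $h=-y'>0$. Write $[\phi]=\int_{-\infty}^{\infty}\phi(\epsilon)e^{-b\epsilon}d\epsilon$. Integrating Eq. (15) over $\zeta$, and separately integrating by parts in $\epsilon$, gives

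$$
\langle t^i\rangle=\frac{[\nu\mu_{i+1}]}{[\nu']},\qquad [\nu']=b[\nu],\qquad[\nu'']=b^2[\nu]. \tag{17}
$$

By Eq. (5), $\bar\ell=\langle2/s\rangle=\lambda b\langle t^{-1}\rangle$. Hence

$$
\boxed{\,\bar\ell=\lambda=4J/g\quad\text{for every }T>0.\,} \tag{18}
$$

Static white-noise disorder of strength $D_0$ is easily included when the exciton equilibrates over an ensemble of chains. Then $D=gT+D_0$, and $1/\bar\ell=1/\lambda+D_0/(4Jk_BT)$. We keep $D_0=0$ below.

### D. Localization and coherence length

The mean IPR is $I=\langle\int\psi^4\rangle=\langle s\,\eta(1-\eta)\rangle=\langle s\rangle/6$. Using $\nu\mu_2=M''/M^2=\nu''+2\nu h$, we obtain

$$
\boxed{\,\frac{I(T)}{I_0}=\frac{[M''/M^2]}{b^2\,[1/M]}=1+2\,\frac{[\nu h]}{[\nu'']}.\,} \tag{19}
$$

This depends only on $T/T^*$ and always exceeds one. The integrals converge for ${\rm Re}\,b>0$, so $I$ is analytic at every positive temperature.

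We next prove that $I$ increases strictly with $T$, using the sign-change method of total positivity [11].

The first step is to show that $c(\epsilon)=h/y^2$ is strictly increasing. It is the variance of $\tau=t/y$, which has mean one and density proportional to $\tau^{-1/2}\exp(-y^3\tau^3/12-\epsilon y\tau)$. Take $\epsilon_1<\epsilon_2$, so that $y_1>y_2$, and call the two densities $P_1$ and $P_2$. Then $\ln(P_2/P_1)$ is strictly convex. The difference $P_2-P_1$ has zero integral and zero first moment, so it changes sign at exactly two points $\tau_1,\tau_2$, in the pattern $+,-,+$. Therefore

$$
c(\epsilon_2)-c(\epsilon_1)=\int(\tau-\tau_1)(\tau-\tau_2)(P_2-P_1)\,d\tau>0.
$$

For the second step, put $r(b)=[\nu h]/[\nu'']$, fix $b_0$ and let $r_0=r(b_0)>0$. The function

$$
Q=\nu h-r_0\nu''=\nu y^2\{(1+r_0)c-r_0\}
$$

has $[Q]=0$ at $b_0$. Since $c$ is increasing, $Q$ changes sign once, from negative to positive, at some $\epsilon_0$. At $b_0$,

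$$
[\nu'']\,r'=\partial_b[Q]=-[(\epsilon-\epsilon_0)Q]<0.
$$

Because $b$ decreases with $T$, the claim follows.

The two limits follow from Laplace's method. As $\epsilon\to-\infty$, $y\simeq2|\epsilon|^{1/2}$ and $h\simeq|\epsilon|^{-1/2}$. For large $b$, the weight $\nu e^{-b\epsilon}$ therefore concentrates at $\epsilon=-b^2/4$ with variance $b/2$. As $\epsilon\to+\infty$, $\nu\simeq\sqrt{\epsilon/\pi}$ and $h\simeq1/(2\epsilon^2)$. For small $b$, this gives $[\nu]\simeq\frac12b^{-3/2}$, while $C_0=\int\nu h\,d\epsilon$ is finite. Thus

$$
\frac I{I_0}\simeq1+\frac{16T}{T^*}\quad(T\ll T^*),\qquad
\frac I{I_0}\simeq4C_0\Big(\frac{4T}{T^*}\Big)^{1/6}\quad(T\gg T^*). \tag{20}
$$

Phase coherence is measured by $C(x')=\langle\int\psi(x)\psi(x+x')dx\rangle$. We define the coherence length by $\xi^{-2}=-C''(0)=\langle\int\psi'^2\rangle$. Appendix B gives

$$
\xi^{-2}=\frac{k_BT}{2J}+\frac4{\lambda^2}\,\frac{m'(\theta)}{\theta},\qquad \theta=\sqrt{2b^3},\qquad e^{m(\theta)}=2\sqrt b\,[\nu'], \tag{21}
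$$

together with the bound $m''\le1/12$.

In Eq. (15), $\zeta$ is a centered Gaussian of variance $D/4s$. Averaging $(\psi'/\psi)^2$ and using Fatou's lemma for the long-chain limit gives $\xi^{-2}\ge\frac D4\langle s^{-1}\rangle+\frac1{12}\langle s^2\rangle$. Since $\langle s^{-1}\rangle=\lambda/2$ and $\langle s^2\rangle\ge36I^2$,

$$
\xi^{-2}\ge\frac{k_BT}{2J}+3I^2. \tag{22}
$$

Comparing Eqs. (21) and (22), with $I\ge I_0$, shows that $m'-\theta/12\ge0$. This quantity is also nonincreasing, so $m'/\theta$ is nonincreasing in $\theta$ and tends to $1/12$. Hence $\xi$ decreases strictly with temperature, from $\sqrt3\,\lambda$ at $T=0$ to the asymptote $(2J/k_BT)^{1/2}$.

### E. Energy fluctuations at finite temperature

Following Ref. [2], we take the linewidth to be the standard deviation $\sigma_E$ of the exciton energy. The energy distribution is $P(E)=\mathcal N'e^{-\beta E}/Z_1$, so

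$$
\sigma_E^2=(k_BT)^2\,b^2\,\partial_b^2\ln[\nu']\simeq
\begin{cases}k_B^2TT^*/8,&T\ll T^*,\\[2pt] (k_BT)^2/2,&T\gg T^*.\end{cases} \tag{23}
$$

To connect this lineshape to localization, broaden it with a thermal exponential:

$$
\widetilde P(E)=\int_0^\infty P(E-E')\,\beta e^{-\beta E'}dE'=\beta\mathcal N(E)e^{-\beta E}/Z_1.
$$

The Fisher information of $\widetilde P$ is the mean of $-(\ln\widetilde P)''$, which equals $[\nu h]/(T^2b^2[\nu])$. The variance of $\widetilde P$ is $\sigma_E^2+T^2$. Equation (19) and the Cramér–Rao inequality then give

$$
\boxed{\,\frac I{I_0}=1+2(k_BT)^2\int\frac{\widetilde P'(E)^2}{\widetilde P(E)}\,dE\ \ge\ 1+\frac{2(k_BT)^2}{\sigma_E^2+(k_BT)^2}.\,} \tag{24}
$$

The energy lineshape therefore determines the reduced IPR with no adjustable parameter. By Eqs. (20) and (23), the inequality is saturated to first order in $T/T^*$.

## III. Discussion

Whether Davydov's soliton survives heating has been debated for four decades. Lomdahl and Kerr [12] found that Langevin noise disperses it. The quantum Monte Carlo study of Wang, Brown and Lindenberg [13] found that its coherent structure is lost at low temperature. Cruzeiro-Hansson and Takeno [5] pointed out that classical Langevin dynamics does not sample the correct quantum–classical statistics. With those statistics, their simulated excitation stays localized. Simulations of a torsional polymer model show the self-trapped length growing slowly with temperature [14].

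For the equilibrium continuum model with a classical lattice, the results above settle the question. Heating leaves the mean exciton size unchanged. It broadens the distribution of local widths $2/s$ about the fixed mean $\lambda$, and this raises the IPR. At high temperature the localization is of Anderson type, with length $8JE/D$. At the mean energy $E=k_BT/2$, this length is again $4J/g$. Equation (18) shows that nothing intervenes between the two limits.

The scaling variable $T/T^*$ of Ref. [2] is thus exact, but $T^*$ marks only a crossover. The falling IPR reported there comes from squaring an averaged density built from modes in a finite box. We average the IPR of the instantaneous states over the Gibbs ensemble. The resulting lengths $1/I$ and $\xi$ both decrease on heating, which is the direction observed in J-aggregates [1].

Our derivation draws on the theory of disordered systems. Treating a thermal lattice as a random potential is an old idea [15]. Equations (12)–(14) are due to Refs. [7–10]. Eigenfunction statistics were obtained at high energy by Kolokolov [16], and at general energy in terms of diffusions by Dumaz and Labbé [10]. Fyodorov [17] has studied the force of an eigenstate on a wall. The integration by parts in Eq. (8) uses the Hamiltonian structure that underlies the invariance of white noise under the Korteweg–de Vries flow [18]. To our knowledge, the equation of state, the temperature independence of $\bar\ell$, the monotonicity of $I$ and $\xi$, and Eq. (24) are new.

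The results have definite limits. The continuum description of a real chain requires $g\ll J$ and $k_BT\ll J$, and quantum lattice motion is omitted. The distribution $P(E)$ is not weighted by oscillator strength, so it is not itself the absorption or emission spectrum. Equilibrium averages do not determine the lifetime of a moving soliton. For many excitons between hard walls we have proved Eqs. (9) and (10), but Eq. (11) requires a soft trap.

## Appendix A: Integration by parts for white noise

Let $\Pi_K$ project onto the Fourier modes of period $2R$ up to order $K$, and replace $V$ by $V_K=\Pi_KV$. Dirichlet eigenvalues are simple, so $E_j$ is a smooth function of the finitely many Fourier coefficients.

The field $v_K=-2\partial_x\Pi_K\psi^2$ is a constant antisymmetric matrix times $\nabla E_j$, so its divergence is exactly zero. Since $\psi^2$ vanishes at both ends, $v_K=\Pi_Kv$ and $\int V_Kv_K=\int V_Kv=-2f$. Finite-dimensional integration by parts gives

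$$
\mathbb E\int v_K\,\frac{\delta\Phi}{\delta V}\,dx=-\frac2D\,\mathbb E[\Phi f]. \tag{A1}
$$

Take $\Phi=GX_j$, with $G$ smooth and compactly supported in $\{E_1<\dots<E_n\}$ for some $n>j$. Let $B$ be the primitive of $U+V_K$ vanishing at $-R$. Every eigenfunction satisfies

$$
\|\psi'\|_2\le|E|^{1/2}+2\|B\|_\infty,\qquad \|\psi\|_\infty^2\le\|\psi'\|_2,\qquad(\psi'-B\psi)'=-E\psi-B\psi'.
$$

The first bound follows from $\|\psi'\|_2^2=E+2\int B\psi\psi'$. These relations bound $\|v\|_2$ and $|f|$ by polynomials in $|E|$ and $\|B\|_\infty$. First-order perturbation theory bounds $\|\delta X_j/\delta V\|_2$ by $2R\|\psi\|_\infty$ divided by the gap at $E_j$. On the support of $G$ this gap is bounded below.

As $K\to\infty$, $B$ converges in the supremum norm, almost surely and in every moment, by martingale convergence. The eigenvalues, $\psi$ and $\psi'$ depend continuously on $B$ through the last relation above. Hence $\|v_K-v\|_2\to0$, and both sides of Eq. (A1) converge. With Eq. (6), this proves Eq. (8) for such $G$.

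These functions generate all the information in the spectrum. Consequently $\ell_j$ and $(\lambda/T)X_jf_j$ have the same conditional expectation given the spectrum, and Eq. (8) holds for the Gibbs weights. The sum over $j$ converges absolutely by the polynomial bounds and Eq. (B2).

## Appendix B: The partition function

For $N=1$ and $U=0$, the Feynman–Kac formula for white noise [19] gives, with $J$ restored,

$$
Z=(4\pi J\beta)^{-1/2}\,\mathbb E_{\rm br}\big[(L-d)_+\,e^{\theta\mathcal A}\big],\qquad \theta=\frac{D\beta^{3/2}}{\sqrt{2J}}. \tag{B1}
$$

The average is over a standard Brownian bridge. Its range multiplied by $\sqrt{2J\beta}$ is $d$, and $\mathcal A$ is half the integral of its squared local time. Set $m(\theta)=\ln\mathbb E_{\rm br}e^{\theta\mathcal A}$.

The variable $\mathcal A$ has the law of the area under a standard Brownian excursion [20]. The excursion is the weak limit, as $\delta\to0$, of the bridge conditioned on the convex set of paths staying above $-\delta$ [21]. The unconditioned bridge area is Gaussian with variance $1/12$. By Prékopa's theorem, the law of $\mathcal A$ is therefore this Gaussian times a log-concave function. It follows that $m$ is finite, and the Brascamp–Lieb variance inequality gives $m''\le1/12$ [22].

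For general $N$ and $U$, apply the same formula to $N$ independent paths. The square of a sum of $N$ local times is at most $N$ times the sum of their squares. Jensen's inequality applied to the time average of $U$ then gives

$$
Z\le\mathbb E\,({\rm Tr}\,e^{-\beta H})^N\le\Big\{(4\pi J\beta)^{-1/2}e^{m(N\theta)}\int_{-R}^R e^{-\beta U}dx\Big\}^N. \tag{B2}
$$

This is bounded in $R$ for a confining convex $U$.

Returning to Eq. (B1), both $Z/L$ and $\partial_LZ$ tend to $(4\pi J\beta)^{-1/2}e^{m(\theta)}$. This limit is the Laplace transform $Z_1$ of the density of states. Equating the two expressions gives $e^m=2\sqrt b\,[\nu']$. We also obtain

$$
pL=TL\,\partial_L\ln Z\to T. \tag{B3}
$$

At fixed $D$, $\ln Z$ is convex in $J$ and in $\beta$, and analytic in $\beta$, so the derivatives needed here converge as $L\to\infty$. The $\beta$ derivatives give Eq. (23). The $J$ derivative gives

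$$
\xi^{-2}=-T\,\partial_J\ln Z_1=\frac{T}{2J}(1+\theta m'),
$$

which is Eq. (21).

## Appendix C: The long-chain limit

Put $a=\varphi/(\int_{-R}^x\varphi^2)^{1/2}$, so that $w=a^2$ and $z=a'/a+a^2/2$. Differentiating twice gives

$$
a''=-Ea-\tfrac14a^5-2a^2a'+aV. \tag{C1}
$$

This is a Langevin equation with friction $2a^2$, obeying the fluctuation–dissipation relation at temperature $D/4$. It has an invariant density proportional to $\exp\{-\frac2D(a'^2+Ea^2+a^6/12)\}$. Since $da\,da'=\frac12dw\,dz$, this verifies Eq. (12).

The Lyapunov exponent is positive, and a given initial direction is almost surely not the decaying one [10,23]. Two solutions $\varphi$ driven by the same noise are therefore proportional up to an exponentially decaying term. Their pairs $(a,a')$ merge up to sign, so the law of $(z,w)$ converges weakly to $\rho$.

Equation (C1) satisfies Hörmander's condition away from the origin, which is never reached. It thus has a continuous transition density. Evolving for one further unit of length and applying Fatou's lemma shows that the pointwise lower limit of the density is at least $\rho$.

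Insert the finite-length densities into Eq. (14), multiply by $e^{-\beta E}$, and average over $x$. The resulting weight has lower limit at least Eq. (15). Its total mass $Z/L$ tends to $Z_1$, which is the mass of Eq. (15). By Scheffé's lemma, the thermal distribution converges to the normalized form of Eq. (15) in total variation.

Two unbounded observables remain. For the size, Fatou's lemma gives $\liminf\bar\ell\ge\lambda$, while Eqs. (10) and (B3) give $\limsup\bar\ell\le\lambda$. For the IPR, the inequality $\psi^4(x)\le\int\psi'^2$ bounds the second moment of the sampled density $\psi^2(x)$ by $\xi^{-2}$, uniformly in large $L$. Its mean $I$ therefore converges as well.

**Data availability.** This work is analytical, and no data were generated.
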